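\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dive}{\operatorname{div}}
\newcommand\dd{{\,\mathrm d}}

\numberwithin{equation}{section}
\begin{document}

\title[A short proof of log stability]{A short proof of the log type stability estimate for the inverse boundary value problem with local data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the \emph{log} type stability estimate of Heck
and Wang for the inverse potential problem in which the inaccessible part
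of the boundary is flat or spherical. Earlier proofs estimate the cross
terms produced by reflection with a quantitative Riemann--Lebesgue lemma.
We show that these terms cancel exactly against test functions. The same
argument gives a \emph{log} type estimate in a negative Sobolev norm for
potentials that are merely bounded.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the stable determination of a potential in the
Schr\"odinger equation from measurements on a part of the boundary. The
problem with full data goes back to Calder\'on \cite{C80}. In dimension
three and higher, Sylvester and Uhlmann \cite{SU87} proved uniqueness by
means of complex geometrical optics solutions. Alessandrini \cite{A88}
turned their argument into a \emph{log} type estimate, and Mandache
\cite{M01} showed that a logarithmic modulus cannot be avoided.

For partial data, uniqueness theorems were obtained in \cite{BU02},
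\cite{KSU07}, \cite{I07} and a \emph{log-log} type estimate in
\cite{HW06}; see the survey \cite{KS14}, and \cite{UW26} for recent work on
local uniqueness. Isakov \cite{I07} treated an inaccessible part lying in
a plane or a sphere by subtracting from each complex geometrical optics
solution its mirror image. The product of two such differences contains
unwanted cross terms, which he removed with the Riemann--Lebesgue lemma.
Heck and Wang \cite{HW16} made that lemma quantitative for zero extensions
of H\"older functions and so obtained a \emph{log} type estimate. Their
approach was carried to other settings in \cite{CM16}, \cite{CH18},
\cite{L20}. The closest simplification we know is that of Liu \cite{L20},
who uses a quantitative Riemann--Lebesgue lemma in $H^s$, $0<s<1/2$, and
keeps the rest of the scheme. Here we prove the theorem of Heck and Wang
without using any decay of the cross terms.

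Throughout, $\Omega\subset\R^n$, $n\ge3$, is a bounded domain with smooth,
or just Lipschitz, boundary. If $q\in L^\infty(\Omega)$ and $0$ is not a
Dirichlet eigenvalue of $\Delta-q$, each $f\in H^{1/2}(\partial\Omega)$ is
the trace of exactly one solution $u\in H^1(\Omega)$ of $(\Delta-q)u=0$.
The Dirichlet-to-Neumann map $\Lambda_qf=\partial_\nu u|_{\partial\Omega}$
is understood as the bounded bilinear form
\begin{equation}\label{dn}
\langle\Lambda_qf,g\rangle=\int_\Omega(\nabla u\cdot\nabla v+quv)\dd x,
\end{equation}
where $v\in H^1(\Omega)$ is any function with trace $g$. The domain and the
inaccessible part $\Gamma_0$ of its boundary are of one of two kinds:
\begin{enumerate}
\item[(a)] $\Omega\subset\{x_n<0\}$ and
$\Gamma_0=\partial\Omega\cap\{x_n=0\}$;
\item[(b)] $\Omega$ lies in a ball $B(a,R)$ and
$\Gamma_0=\partial\Omega\cap\partial B(a,R)\ne\partial B(a,R)$.
\end{enumerate}
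Put $\Gamma=\partial\Omega\setminus\Gamma_0$ and
$H^{1/2}_0(\Gamma)=\{f\in H^{1/2}(\partial\Omega):\supp f\subset\Gamma\}$.
Restricting \eqref{dn} to $f,g\in H_0^{1/2}(\Gamma)$ gives the partial map
$\Lambda_{q,\Gamma}$ from $H^{1/2}_0(\Gamma)$ to its dual. We write
$\|\cdot\|_*$ for the corresponding operator norm.

\begin{thm}[Heck and Wang \cite{HW16}]\label{main}
Let $\Omega$ satisfy {\rm(a)} or {\rm(b)}, and let $s>\frac n2$ and $N>0$.
For $j=1,2$, suppose that $\|q_j\|_{H^s(\Omega)}\le N$ and that $0$ is not
a Dirichlet eigenvalue of $\Delta-q_j$. If
$\delta:=\|\Lambda_{q_1,\Gamma}-\Lambda_{q_2,\Gamma}\|_*<1$, then
\begin{equation}\label{est}
\|q_1-q_2\|_{L^\infty(\Omega)}\le C|\log\delta|^{-\sigma}
\end{equation}
with $C=C(\Omega,N,n,s)$ and $\sigma=\sigma(n,s)>0$.
\end{thm}

For $\delta=0$ the right side is read as $0$. The condition $\delta<1$ is
left implicit in the arXiv version of \cite{HW16}, and
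Remark~\ref{range} shows that nothing is lost by stating it. Our proof
gives the exponent
\begin{equation}\label{sigma}
\sigma=\frac{\alpha}{3n+2\alpha},\qquad
\alpha=\min\Big\{s-\frac n2,\frac12\Big\},
\end{equation}
which we have not tried to optimize.

The idea is the following. Write $\xi=(\xi',\xi_n)$. With the phases used
in \cite{I07} and \cite{HW16}, which depend on a large parameter $\tau$,
the cross terms accompanying the frequency $\xi$ have the frequencies
$(\xi',\pm2\tau|\xi'|)$. \emph{These do not depend on $\xi_n$.} A function
of $\xi'$ alone is the Fourier transform of a distribution carried by the
plane $\{x_n=0\}$, and a test function supported in $\Omega$ does not see
such a distribution. Hence both lemmas on Fourier decay in \cite{HW16}
become unnecessary. So do the extra smoothing parameter and the integration
near the axis $\xi'=0$, where the cross terms fail to oscillate. Working
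with test functions also lets us reach the $L^\infty$ norm with one bump
function, in place of a frequency splitting followed by Sobolev
interpolation.

We have not found this cancellation, Lemma~\ref{rep} below, in the
literature. The other ingredients are known. They are Alessandrini's
identity, the solutions of Sylvester and Uhlmann as constructed by H\"ahner
\cite{H96}, and Isakov's use of reflection and of the Kelvin transform. We
include their short proofs, so that no result on inverse problems is
assumed.

As in \cite{HW16}, an estimate for the conductivity equation
$\dive(\gamma\nabla u)=0$ follows. Here $\Lambda_{\gamma,\Gamma}$ sends
$u|_{\partial\Omega}\in H_0^{1/2}(\Gamma)$ to
$\gamma\partial_\nu u|_\Gamma$.

\begin{cor}\label{cond}
Let $\Omega$, $s$, $N$ be as in Theorem~\ref{main}. Suppose that
$\gamma_j\ge N^{-1}$ and $\|\gamma_j\|_{H^{s+2}(\Omega)}\le N$ for $j=1,2$,
and that
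\begin{equation}\label{same}
\gamma_1=\gamma_2\ \text{ on }\partial\Omega,\qquad
\partial_\nu\gamma_1=\partial_\nu\gamma_2\ \text{ on }\Gamma.
\end{equation}
If $\delta':=\|\Lambda_{\gamma_1,\Gamma}-\Lambda_{\gamma_2,\Gamma}\|_*<1$,
then
$\|\gamma_1-\gamma_2\|_{L^\infty(\Omega)}\le C|\log\delta'|^{-\sigma}$,
with $C=C(\Omega,N,n,s)$ and $\sigma$ as in \eqref{sigma}.
\end{cor}

\section{Preliminaries}

For $x=(x',x_n)$ let $x^*=(x',-x_n)$, and for a function $u$ let
$u^*(x)=u(x^*)$. The Fourier transform is
$\cF\varphi(\xi)=\int\varphi(x)e^{-i\xi\cdot x}\dd x$. We fix $\tau\ge1$
and define
\begin{equation}\label{P}
P_\xi(x)=2e^{i\xi'\cdot x'}\big(\cos(\xi_nx_n)-\cos(2\tau|\xi'|x_n)\big).
\end{equation}
This will be the leading part of a product of two solutions vanishing on
$\{x_n=0\}$, the second cosine being the cross term. We begin by showing
that the functions $P_\xi$ can replace the plane waves in the inversion
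formula.

\begin{lma}\label{rep}
If $\varphi\in C_c^\infty(\{x_n<0\})$, then
\[
\varphi(x)=(2\pi)^{-n}\int_{\R^n}\cF\varphi(\xi)P_\xi(x)\dd\xi
\qquad\text{for }x_n<0.
\]
\end{lma}

\begin{proof}
The first term of $P_\xi(x)$ equals $e^{i\xi\cdot x}+e^{i\xi\cdot x^*}$, so
it contributes $\varphi(x)+\varphi(x^*)=\varphi(x)$. The second term is
bounded and independent of $\xi_n$. By Fubini's theorem it contributes
nothing, because
\[
\int_\R\cF\varphi(\xi',\xi_n)\dd\xi_n
=2\pi\int_{\R^{n-1}}\varphi(y',0)e^{-i\xi'\cdot y'}\dd y'=0.\qedhere
\]
\end{proof}

Next, let $q_1,q_2\in L^\infty(\Omega)$ be such that $0$ is not a Dirichlet
eigenvalue of $\Delta-q_j$. Put $q_0=q_1-q_2$ and define $\delta$ as in
Theorem~\ref{main}. Let $S_j$ be the set of solutions $v\in H^1(\Omega)$ of
$(\Delta-q_j)v=0$ that vanish on $\Gamma_0$, in the sense that $v$ is a
limit in $H^1(\Omega)$ of functions equal to zero near $\Gamma_0$. The
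measurements enter only through the following form of Alessandrini's
identity \cite{A88}.

\begin{lma}\label{ales}
There is $C=C(\Omega)$ such that, for all $v_1\in S_1$ and $v_2\in S_2$,
\begin{equation}\label{data}
\Big|\int_\Omega q_0v_1v_2\dd x\Big|
\le C\delta\,\|v_1\|_{H^1(\Omega)}\|v_2\|_{H^1(\Omega)}.
\end{equation}
\end{lma}

\begin{proof}
The form \eqref{dn} is symmetric, as one sees by choosing $v$ to be a
solution. So, if $f_j$ is the trace of $v_j$,
\begin{equation}\label{ident}
\int_\Omega q_0v_1v_2\dd x
=\langle\Lambda_{q_1}f_1,f_2\rangle-\langle\Lambda_{q_2}f_2,f_1\rangle
=\langle(\Lambda_{q_1}-\Lambda_{q_2})f_1,f_2\rangle.
\end{equation}
By the trace theorem, $f_j$ lies in the closure of $H^{1/2}_0(\Gamma)$ and
$\|f_j\|_{H^{1/2}(\partial\Omega)}\le C\|v_j\|_{H^1(\Omega)}$. This gives
\eqref{data}.
\end{proof}

We also need the complex geometrical optics solutions of \cite{SU87}. The
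proof below is H\"ahner's \cite{H96}.

\begin{lma}\label{cgo}
Let $D=B(0,b)$ and $\|V\|_{L^\infty(D)}\le M$. There are $r_0\ge1$ and $C$,
depending only on $n,b,M$, with the following property. If $\rho\in\C^n$,
$\rho\cdot\rho=0$ and $r:=|\operatorname{Im}\rho|\ge r_0$, then
$(\Delta-V)u=0$ has a solution $u=e^{i\rho\cdot x}(1+w)$ in $D$ with
\[
\|w\|_{L^2(D)}\le C/r,\qquad\|u\|_{H^1(D)}\le Ce^{(b+1)r}.
\]
\end{lma}

\begin{proof}
After a rotation, $\rho=r(e_1+ie_2)$. Extend $V$ by zero to $Q=(-b,b)^n$.
We must solve $(\Delta+2i\rho\cdot\nabla)w=V(1+w)$. The functions
$e^{ik\cdot x}$, $k\in\frac\pi b(\Z^n+\frac12e_2)$, form an orthogonal
basis of $L^2(Q)$, and the operator on the left multiplies them by $-p(k)$,
where
\[
p(k)=|k|^2+2rk_1+2irk_2.
\]
We have $|p(k)|\ge\pi r/b$ for all these $k$, and $|p(k)|\ge2r|k|$ if
$|k|\ge4r$. Thus $r+|k|\le C|p(k)|$ for $r\ge1$, and division by $-p(k)$
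defines a right inverse $G$ with
$r\|Gf\|_{L^2}+\|\nabla Gf\|_{L^2}\le C\|f\|_{L^2}$. For $r\ge2CM$ the map
$w\mapsto G(V(1+w))$ is a contraction of $L^2(Q)$ with constant $\frac12$.
Its fixed point satisfies $r\|w\|_{L^2}+\|\nabla w\|_{L^2}\le C$, which
implies both bounds.
\end{proof}

Finally, we recall Isakov's reflected solutions \cite{I07}, with the phases
normalized as in \cite{HW16}. Assume (a) and $\|q_j\|_{L^\infty}\le M$.
Take $D=B(0,b)\supset\overline\Omega$, and extend $q_j$ by zero to
$D\cap\{x_n<0\}$ and then evenly in $x_n$ to $D$. Let $\xi'\ne0$. Since
$n\ge3$, there is a unit vector $\omega$ orthogonal to $\xi$ and $e_n$. Set
\[
\xi^\perp=\Big(-\xi_n\frac{\xi'}{|\xi'|},\,|\xi'|\Big),\quad
r=|\xi|\sqrt{\tau^2+\tfrac14},\quad
\rho_{1,2}=\frac\xi2\pm(\tau\xi^\perp+ir\omega).
\]
The vectors $\xi,\xi^\perp,\omega$ are mutually orthogonal and
$|\xi^\perp|=|\xi|$, so $\rho_j\cdot\rho_j=0$. If we write
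$\rho_j=(\rho_j',t_j)$, then $t_j$ is real and
\begin{equation}\label{sum}
\rho_1'+\rho_2'=\xi',\qquad t_1+t_2=\xi_n,\qquad t_1-t_2=2\tau|\xi'|.
\end{equation}

For $r\ge r_0$, let $u_j=e^{i\rho_j\cdot x}(1+w_j)$ be given by
Lemma~\ref{cgo} with $V=q_j$. As $q_j$ is even, the function
\[
v_j=u_j-u_j^*=e^{i\rho_j'\cdot x'}\big(2i\sin(t_jx_n)+z_j\big),
\qquad z_j=e^{it_jx_n}w_j-e^{-it_jx_n}w_j^*,
\]
solves the same equation. It is odd, so
$v_j\mathbf 1_{\{x_n<0\}}\in H^1(D)$. Translating the latter function by
$-\eps e_n$ and letting $\eps\downarrow0$ shows that $v_j|_\Omega\in S_j$.
By \eqref{sum},
\[
-4e^{i(\rho_1'+\rho_2')\cdot x'}\sin(t_1x_n)\sin(t_2x_n)=P_\xi(x),
\]
and hence $|v_1v_2-P_\xi|\le2|z_1|+2|z_2|+|z_1z_2|$. With $c=2b+2$,
Lemma~\ref{cgo} now gives
\begin{equation}\label{prod}
\|v_1v_2-P_\xi\|_{L^1(\Omega)}\le\frac Cr,\qquad
\|v_1\|_{H^1(\Omega)}\|v_2\|_{H^1(\Omega)}\le Ce^{cr}.
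\end{equation}
The constants $r_0$, $c$, $C$ do not depend on $\xi$ or $\tau$.

\section{Stability estimate for the potential}

We first prove a weak estimate that requires no smoothness. It says that
$\|q_0\|_{H^{-n}(\Omega)}\le C|\log\delta|^{-1/2}$ for $\delta\le e^{-1}$.

\begin{prop}\label{weak}
Let $\Omega$ satisfy {\rm(a)} or {\rm(b)} and let
$\|q_j\|_{L^\infty(\Omega)}\le M$ for $j=1,2$. If $\tau\ge1$ and
$\delta\le e^{-\tau^2}$, then
\begin{equation}\label{weakest}
\Big|\int_\Omega q_0\varphi\dd x\Big|\le\frac C\tau\|\varphi\|_{H^n(\R^n)}
\qquad\text{for all }\varphi\in C_c^\infty(\Omega),
\end{equation}
where $C=C(\Omega,M,n)$.
\end{prop}

\begin{proof}
We start with case (a). Put $I(\xi)=\int_\Omega q_0P_\xi\dd x$. Since
$|P_\xi|\le4$, we have $|I(\xi)|\le C$. Let $\xi'\ne0$ and let $r$ be as
above, so that $\tau|\xi|\le r\le2\tau|\xi|$. If
$r_0\le r\le\tau^2/(2c)$, then \eqref{data} and \eqref{prod} yield
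\[
|I(\xi)|\le C\big(r^{-1}+e^{cr-\tau^2}\big)
\le C\big(r^{-1}+e^{-cr}\big)\le C/r.
\]
For all other $r$ we have $r^{-1}+r\tau^{-2}\ge\min\{r_0^{-1},(2c)^{-1}\}$,
and we use $|I(\xi)|\le C$. In either case,
\[
|I(\xi)|\le C\Big(\frac1r+\frac r{\tau^2}\Big)
\le\frac C\tau\Big(\frac1{|\xi|}+|\xi|\Big).
\]
The set $\{\xi'=0\}$ has measure zero, so Lemma~\ref{rep} and Fubini's
theorem give
\begin{align*}
\Big|\int_\Omega q_0\varphi\dd x\Big|
&=(2\pi)^{-n}\Big|\int_{\R^n}\cF\varphi(\xi)I(\xi)\dd\xi\Big|\\
&\le\frac C\tau\int_{\R^n}\Big(\frac1{|\xi|}+|\xi|\Big)
|\cF\varphi(\xi)|\dd\xi.
\end{align*}
For $n\ge3$ the function $(|\xi|^{-1}+|\xi|)(1+|\xi|^2)^{-n/2}$ belongs to
$L^2(\R^n)$. The Cauchy--Schwarz inequality therefore proves
\eqref{weakest}.

In this argument we used nothing about the potentials except their
$L^\infty$ bound and the inequality \eqref{data}. For case (b) it is thus
enough to carry these two facts to a half-space, which we do with the
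Kelvin transform as in \cite{I07}. Place the origin at a point of
$\partial B(a,R)\setminus\Gamma_0$ and rotate so that $a=-Re_n$. Then
$0\notin\overline\Omega$ and $B(a,R)=\{|x|^2+2Rx_n<0\}$. The inversion
$\kappa(x)=x/|x|^2$ maps this ball onto $\{y_n<-1/(2R)\}$. So, up to a
translation, $\tilde\Omega=\kappa(\Omega)$ is a bounded domain of type (a)
with inaccessible part $\kappa(\Gamma_0)$. For $y\in\tilde\Omega$ set
\[
\tilde v=|y|^{2-n}\,v\circ\kappa,\qquad
\tilde q_j=|y|^{-4}\,q_j\circ\kappa,\qquad
\tilde\varphi=|y|^{4-2n}\,\varphi\circ\kappa.
\]
As $\kappa$ is a smooth diffeomorphism near $\overline\Omega$, these maps
preserve the $H^1$, $L^\infty$ and $H^n$ norms, respectively, up to
constant factors. By Kelvin's formula
$\Delta\tilde v=|y|^{-n-2}(\Delta v)\circ\kappa$, the first map takes $S_j$
onto the corresponding set for $\tilde q_j$ in $\tilde\Omega$. Since
$\mathrm dx=|y|^{-2n}\dd y$,
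\[
\int_{\tilde\Omega}\tilde q_0\tilde v_1\tilde v_2\dd y
=\int_\Omega q_0v_1v_2\dd x,\qquad
\int_{\tilde\Omega}\tilde q_0\tilde\varphi\dd y
=\int_\Omega q_0\varphi\dd x.
\]
The first equality shows that \eqref{data} holds in $\tilde\Omega$ with the
same $\delta$ and another $C$. By case (a), \eqref{weakest} holds in
$\tilde\Omega$, and the second equality brings it back to $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\alpha$ and $\sigma$ be as in \eqref{sigma}. The Sobolev embedding
gives
\begin{equation}\label{holder}
\|q_j\|_{C^\alpha(\overline\Omega)}\le C,\qquad j=1,2.
\end{equation}
This settles the case $e^{-1}<\delta<1$. Otherwise, let $\tau\ge1$ satisfy
$\delta\le e^{-\tau^2}$.

By the interior cone condition there are $A>0$ and $h_0\in(0,1]$ such that,
for every $x\in\Omega$ and $0<h\le h_0$, the set $\Omega\cap B(x,Ah)$
contains a ball $B(x_h,h)$. Fix $\eta\in C_c^\infty(B(0,1))$ with
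$\eta\ge0$ and $\int\eta=1$, and put
$\varphi=h^{-n}\eta((\cdot-x_h)/h)$. Then
$\|\varphi\|_{H^n}\le Ch^{-3n/2}$, and \eqref{holder} and \eqref{weakest}
give
\begin{align*}
|q_0(x)|&\le\int_\Omega|q_0(x)-q_0(y)|\varphi(y)\dd y
+\Big|\int_\Omega q_0\varphi\dd y\Big|\\
&\le C\big(h^\alpha+\tau^{-1}h^{-3n/2}\big).
\end{align*}
With $h=h_0\tau^{-2/(3n+2\alpha)}$ this becomes
$|q_0(x)|\le C\tau^{-2\sigma}$. We obtain \eqref{est} by taking
$\tau=|\log\delta|^{1/2}$, or by letting $\tau\to\infty$ if $\delta=0$.
\end{proof}

\begin{rem}\label{hol}
The $H^s$ bound was used only to obtain \eqref{holder}. So \eqref{est}
holds under an \emph{a priori} bound in $C^\alpha(\overline\Omega)$ for any
$\alpha\in(0,1)$, with $\sigma=\alpha/(3n+2\alpha)$. It also holds if
$\Gamma_0$ is replaced by a subset, such as its relative interior, since
this can only increase $\delta$.
\end{rem}

\begin{rem}\label{range}
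For $1\le\delta\le K$ the estimate \eqref{est} follows at once from
\eqref{holder}, with $C$ depending also on $K$. It cannot hold with one
constant for all $\delta$. Indeed, let $\lambda_k$, $\psi_k$ be the
Dirichlet eigenvalues and real orthonormal eigenfunctions of $-\Delta$,
with $\psi_1>0$. Take $q_1=0$ and $q_2=-\lambda$, where
$0<\lambda<\lambda_1$. Let $f\in H_0^{1/2}(\Gamma)$ be nonnegative and not
zero, and let $\sum c_k\psi_k$ be the $L^2$ expansion of its harmonic
extension. Then $c_1>0$, and the solution of $(\Delta-q_2)u=0$ with trace
$f$ has the coefficients $\lambda_kc_k/(\lambda_k-\lambda)$. By
\eqref{ident},
\[
\langle(\Lambda_{q_1}-\Lambda_{q_2})f,f\rangle
=\lambda\sum_k\frac{\lambda_kc_k^2}{\lambda_k-\lambda}\to\infty
\qquad\text{as }\lambda\uparrow\lambda_1.
\]
Thus $|\log\delta|^{-\sigma}\to0$, whereas
$\|q_1-q_2\|_{L^\infty}\to\lambda_1$.
\end{rem}

\section{Stability estimate for the conductivity}

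It remains to deduce Corollary~\ref{cond}, for which we use the standard
reduction of \cite{SU87} and \cite{A88}. Put $m_j=\sqrt{\gamma_j}$ and
$q_j=\Delta m_j/m_j$. The $m_j$ are bounded in
$C^{2,\alpha}(\overline\Omega)$ and bounded away from zero, so
\eqref{holder} holds. The identity
$\dive(\gamma_j\nabla(u/m_j))=m_j(\Delta-q_j)u$ shows that $0$ is not a
Dirichlet eigenvalue of $\Delta-q_j$ and that
\[
\Lambda_{q_j,\Gamma}f=m_j^{-1}\Lambda_{\gamma_j,\Gamma}(m_j^{-1}f)
+m_j^{-1}(\partial_\nu m_j)f.
\]
By \eqref{same}, it follows that $\delta\le C_1\delta'$ for some $C_1>1$.
We may assume $\delta'\le C_1^{-2}$, since otherwise the \emph{a priori}
bound gives the claim. Then $\delta\le\sqrt{\delta'}<1$, and
Remark~\ref{hol} yields
\begin{equation}\label{qest}
\|q_1-q_2\|_{L^\infty(\Omega)}\le C|\log\delta'|^{-\sigma}.
\end{equation}
The function $g=\log(m_1/m_2)\in C^2(\overline\Omega)$ vanishes on
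$\partial\Omega$ and satisfies
\[
\Delta g+\beta\cdot\nabla g=q_1-q_2,\qquad\beta=\nabla\log(m_1m_2).
\]
For such functions the maximum principle \cite[Theorem~3.7]{GT01} gives
$\sup|g|\le C\sup|\Delta g+\beta\cdot\nabla g|$, where $C$ depends only on
$\sup|\beta|$ and the diameter of $\Omega$. Since
$|\gamma_1-\gamma_2|\le C|g|$, the corollary follows from \eqref{qest}.

\end{document}
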